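\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\WW{\mathcal W}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\near{\mathrm{near}}
\newcommand\far{\mathrm{far}}

\begin{document}

\title[Ramadanov conjecture and circular domains]
{Ramadanov conjecture and the Szeg\H o kernel of circular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Szeg\H o kernel, with respect to the cone measure, of a smoothly bounded strictly pseudoconvex complete circular domain in $\CC^{n+1}$. We prove that its logarithmic term vanishes only if the domain is a linear image of the ball. Equivalently, the Fubini--Study metrics are the only K\"ahler metrics on $\CC P^n$ whose canonically twisted Tian--Yau--Zelditch expansion is a polynomial. The result holds in every dimension, and no closeness to the ball, analyticity or further symmetry is assumed. In particular, the standard sphere is the only circle bundle that bounds a Stein manifold and has no log term in its Szeg\H o kernel on forms of top degree. A consequence for the Bergman kernel is also given.
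\end{abstract}

\maketitle

\section{Introduction}

On the diagonal, the Bergman and Szeg\H o kernels of a smoothly bounded strictly pseudoconvex domain are the sum of a pole along the boundary and a term $\psi\log\rho$, where $\rho$ is a defining function \cite{Fe}, \cite{BS}. The kernel is said to have \emph{no log term} if $\psi$ vanishes to infinite order at the boundary. Ramadanov \cite{Ra} conjectured that for the Bergman kernel this happens only for the ball. In dimension two the boundary must indeed be locally spherical \cite{Gr}, \cite{BdM}.

Engli\v s and Zhang \cite{EZ} showed that this fails for domains in complex manifolds of higher dimension. Neither kernel has a log term on the disc bundle of a negative homogeneous line bundle over a compact Hermitian symmetric space, although the boundary need not be spherical. Their theorem has been extended to homogeneous and locally homogeneous bases; see \cite{ALZ} and \cite{EXX}. They pointed out that their domains are not Stein and that they knew of no Stein example. This suggests the following problem.

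\begin{question}\label{Q1}
Suppose that the circle bundle of a negative line bundle over a compact manifold has no log term in its Szeg\H o kernel and bounds a Stein manifold. Is it the standard sphere?
\end{question}

The Szeg\H o kernel depends on the choice of a norm on the boundary. If $p$ denotes the squared length on the line bundle, then holomorphic forms $F$ of top degree have the intrinsic squared norm $\frac{d}{ds}\big|_{s=1}\int_{p<s}|F|^2$, and this is the one we use. Its Szeg\H o kernel has no log term for the bundles of \cite{EZ}. For a domain $\{p<1\}$ in $\CC^{n+1}$ with $p(\lambda z)=|\lambda|^2p(z)$, it is the usual Szeg\H o kernel for the \emph{cone measure} $dV/dp$. We shall see that Question~\ref{Q1} reduces to this case.

\begin{question}\label{Q2}
Let $\{p<1\}\subset\CC^{n+1}$ be a smoothly bounded strictly pseudoconvex complete circular domain whose Szeg\H o kernel has no log term. Is $p$ a Hermitian form?
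\end{question}

With the contact volume in place of the cone measure, an affirmative answer was conjectured by Lu and Tian \cite{LT}. They proved it for $n=1$, and for $p$ close to a Hermitian form. Their local rigidity theorem was extended to compact Hermitian symmetric spaces by Loi, Palmieri and Zuddas \cite{LPZ}. Lu and Shi \cite{LS} proved local rigidity for the Bergman kernel, and their result answers Question~\ref{Q2} for the cone measure when $p$ is close to a Hermitian form. For $n\ge2$ all these results are perturbative.

In this paper we answer both questions affirmatively, for every $n\ge1$ and every smooth $p$ (Theorem~\ref{main} and Corollary~\ref{stein}). In terms of the coefficients $a_j$ of the canonically twisted Tian--Yau--Zelditch expansion, our hypothesis is that $a_j=0$ for $j\ge n+1$. The Bergman kernel has no log term if and only if $a_j=0$ for $j\ge n+2$ \cite{EXX}. So we fall short of the original Ramadanov conjecture for circular domains by one equation. Nor do we settle the conjecture of \cite{LT} for the contact volume.

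The proof starts from an exact mean value formula on a small piece of a Segre variety (Section~2). In Sections~3 and~4 we continue the Segre variety, together with the formula, to a hypersurface of polynomial growth in the whole space. In Section~5 we apply the formula to differential operators of large negative degree and find that this hypersurface is a hyperplane. The exchange of weight and kernel used in Section~2 is a form of the duality found in \cite{Kas} and \cite{Kar}. The last step was suggested by the $\mathcal D$-affinity of projective space, due to Beilinson and Bernstein.

\section{Circular domains and Segre varieties}

Put $N=n+1$. Let $p$ be smooth, positive and strictly plurisubharmonic on $\CC^N\setminus\{0\}$, with $p(\lambda z)=|\lambda|^2p(z)$. We write
$$
\Omega_s=\{p<s\},\qquad X_s=\partial\Omega_s,\qquad \theta=\im\partial p,\qquad \omega=\tfrac i2\partial\bar\partial\log p .
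$$
Thus $\omega$ is a K\"ahler form on $\PP=\CC P^n$, with local potential $\varphi(x)=\log p(1,x)$.

A function has \emph{bidegree} $(a,b)$ if $\Phi(\lambda z)=\lambda^a\bar\lambda^b\Phi(z)$. In bidegree $(-N,-N)$ we put $\int_\PP\Phi=\int_{\CC^n}\Phi(1,x)\,dV$. The letter $P$ stands for a holomorphic differential operator on $\CC^N$ with polynomial coefficients, and $P^t$ for its transpose. We say that $P$ has degree $d$ if it raises homogeneity by $d$. When the bidegrees match, $\int_\PP(P\Phi)\Psi=\int_\PP\Phi\,P^t\Psi$. Real-analytic functions are regarded as holomorphic functions of $(z,\bar z)$ on complex neighbourhoods in $\CC^{2N}$. The letters $C,c$ denote positive constants which may change from line to line.

Let $K_k$ be the reproducing kernel of the homogeneous polynomials of degree $k-N$ with the squared norm $\int_\PP|f|^2p^{-k}$. It has the canonically twisted expansion
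$$
K_k\big((1,x),(1,x)\big)\,e^{-k\varphi(x)}\sim\pi^{-n}\det(\varphi_{a\bar b})\sum_{j\ge0}a_j(x)k^{n-j}.
$$
Here $a_0=1$, and $a_j$ is a universal polynomial of weight $j$ in the curvature of $\omega$ and its covariant derivatives \cite{BBS}, \cite{EXX}. The Szeg\H o kernel of $\Omega_1$ is $\pi^{-1}\sum K_k$, and the Bergman kernel is $\pi^{-1}\sum kK_k$.

\begin{lemma}\label{analytic}
If the Szeg\H o kernel has no log term, then
\begin{equation}\label{hyp}
a_j=0\qquad\text{for all }j>n .
\end{equation}
If \eqref{hyp} holds, then $p$ is real-analytic away from the origin.
\end{lemma}

\begin{proof}
For $i\le0$ the sum $\sum_kt^kk^{-i}$ is rational. For $i\ge1$ it equals $-(\log t)^{i-1}\log(1-t)/(i-1)!$ plus a function smooth at $t=1$. Hence the first nonzero $a_{n+i}$, $i\ge1$, produces a log term along some ray.

The only curvature invariant of weight $j$ that involves $2j+2$ derivatives of $\varphi$ is the $(j-1)$-st Laplacian of the scalar curvature. To find its coefficient in $a_j$, take $\varphi=|x|^2+\eps u$. The first variation of $K_ke^{-k\varphi}$ is $(k/\pi)^nk(e^{\Delta/k}-1)u$, where $\Delta=\sum\partial_a\bar\partial_a$. So for $j\ge1$ the linear part of $a_j$ is $\Delta^{j+1}u/(j+1)!$. Therefore $a_{n+1}=0$ is an elliptic equation for $\varphi$ with analytic nonlinearity, and its smooth solutions are analytic \cite{Mo}.
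\end{proof}

From now on we assume \eqref{hyp}. For $0\le j\le n$ let $w_j$ be the function of bidegree $(-N,-N)$ with
$w_j(1,x)=(-1)^{n-j}\pi^{-n}a_{n-j}\det(\varphi_{a\bar b})$. Note that $w_n>0$. For a function $\chi(t)$ on $(0,\infty)$ put
$$
W[\chi]=\sum_{j=0}^nw_j\cdot(\vartheta^j\chi)(p),\qquad \vartheta=-t\frac d{dt}.
$$
On a complex hypersurface $Z\not\ni0$ let $m$ be the measure $|\eta|^2$, where $\eta$ is the contraction of $dz_1\wedge\dots\wedge dz_N$ with the Euler field. It is normalized so that, for $\Phi$ of bidegree $(-N-a,-N-b)$,
\begin{equation}\label{push}
\int_Z\Phi\,dm=\int_\PP\Phi(z)\sum_{\lambda z\in Z}\lambda^{-a}\bar\lambda^{-b}.
\end{equation}

Fix $y\in X_1$ and let $h(z)=p(z,\bar y)$. This function is holomorphic near $y$ and homogeneous of degree one, and $\{h=1\}$ is the germ of the Segre variety of $y$. The restriction of $\log p$ to this germ is Calabi's diastasis, and it has a nondegenerate minimum $0$ at $y$. For $P$ of degree $d$ put
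$$
b_P(k)=P^t(h^{k-d})(y),
$$
and extend this linearly in $P$. The degree of the polynomial $b_P$ is at most the order of $P$.

\begin{lemma}\label{mean}
Let $T>1$ be close to $1$, and let $Z$ be the part of the Segre germ in $\Omega_T$. For all $P$ and all smooth $\chi$ vanishing near $[T,\infty)$,
\begin{equation}\label{M}
\int_ZP\,W[\chi]\,dm=\big(b_P(\vartheta)\chi\big)(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(x,\zeta)$ and $b(x,\zeta,k)$ be the polarizations of $\varphi$ and of $\det(\varphi_{a\bar b})\sum a_jk^{-j}$. Solve $\xi=\int_0^1\partial_x\varphi(tx+(1-t)x',\zeta)\,dt$ for $\zeta=\zeta(x,x',\xi)$. This function is symmetric in $x$ and $x'$. By \cite[\S2]{BBS}, the kernel
$$
(k/\pi)^n\,e^{k(\varphi(x,\bar x')-\varphi(x',\bar x'))}\,\gamma(x,x',\bar x',k)\,dV(x')
$$
reproduces holomorphic functions locally modulo $O(k^{-\infty})$, provided that the amplitude $A=\gamma\det(\partial\zeta/\partial\xi)$ satisfies $e^{\partial_{x'}\cdot\partial_\xi/k}A|_{x'=x}=1$. Moreover $\gamma=b(x,\zeta,k)$ satisfies this condition. Applying $e^{-\partial_x\cdot\partial_\xi/k}$ to it, as an identity in $(x,\xi)$, we get $e^{-\partial_x\cdot\partial_\xi/k}A|_{x'=x}=1$. Hence $A(x',x,\xi,-k)$, which corresponds to $\gamma=b(x',\zeta,-k)$, satisfies the condition as well. Apply the resulting kernel to $fe^{k\varphi(\cdot,\bar x)}$, where $x$ is the image of $y$ in $\PP$. For $f$ holomorphic near $\bar Z$ this gives
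\begin{equation}\label{formal}
\int_Zf\,W[t^{-k}]\,dm=f(y)+O(k^{-\infty}).
\end{equation}

Let $M_j(r)\,dr$ be the image of $fw_j\,dm$ under $r=\log p$. By the analytic Morse lemma, $M_j$ is analytic on $[0,\log T)$ and is $O(r^{n-1})$. Integration by parts gives
$$
\int_ZfW[\chi]\,dm=M_n^{(n-1)}(0)\,\chi(1)+\int_0^{\log T}\Big(\sum_jM_j^{(j)}(r)\Big)\chi(e^r)\,dr .
$$
By \eqref{formal} and Watson's lemma, $M_n^{(n-1)}(0)=f(y)$ and $\sum M_j^{(j)}$ is flat at $0$. Being analytic, this sum vanishes. So $\int_ZfW[\chi]\,dm=f(y)\chi(1)$.

For $P$ of degree $d$ use the coordinates $u=h(z)$ and $x$, where $x$ is homogeneous of degree zero and $\eta|_Z=dx$. Write $P=\sum_\beta\partial_x^\beta\circ u^dP_\beta(x,u\partial_u)$. The terms with $\beta\ne0$ integrate to zero over $Z$. Also $u\partial_uW[\chi]=W[(-\vartheta-N)\chi]$. So the left side of \eqref{M} equals $(P_0(y,-\vartheta-N)\chi)(1)$. Finally $P_0(y,-k-N)=b_P(k)$, because $(u\partial_u)^t=-u\partial_u-N$.
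\end{proof}

Let $1<T\le\infty$. By a \emph{continuation up to $T$} we mean a closed reduced hypersurface $Z\subset\Omega_T$ with three properties:
\begin{itemize}
\item $Z\cap\Omega_s$ is the Segre germ for $s$ close to $1$;
\item $Z\cap\Omega_s$ is irreducible for $1<s\le T$;
\item \eqref{M} holds for all $P$ and all smooth $\chi$ vanishing on $[s,\infty)$ for some $s<T$.
\end{itemize}
A continuation is unique. By mollification, \eqref{M} also holds when $\chi$ is smooth up to some $s<T$, vanishes there to order $n+\operatorname{ord}P$, and is zero beyond $s$.

Take $P=1$ and $\chi=(\log(s/t))_+^n/n!$. We find that $V(r)=\int_{Z\cap\{p<e^r\}}\omega^n$ satisfies
$$
V(r)\le Cr^n+C\int_0^r\big(1+(r-r')^{n-1}\big)V(r')\,dr'.
$$
By Gronwall's lemma, with $C$ independent of $T$,
\begin{equation}\label{growth}
\int_{Z\cap\Omega_s}\omega^n\le Cs^C\qquad(s\le T).
\end{equation}

We next realize $Z$ as a polar set. For $k\ge k_0$ the weight $W[t^{-k}]$ is positive. Define homogeneous polynomials $G_k$ of degree $k$ by requiring $\int_\PP f\bar G_kW[t^{-k}]=f(y)$ for all such polynomials $f$. Put
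$$
Q_k(z)=\sum_{\lambda z\in Z}\lambda^{-k},\qquad R_k=G_k-Q_k .
$$
For a cutoff function $\beta$, let $Q_k^\beta$ be the same sum with the factors $\beta(p(\lambda z))$ inserted.

\begin{lemma}\label{polar}
Let $Z$ be a continuation up to $T<\infty$. Then
\begin{equation}\label{R}
\int|R_k|\,p^{-k/2}\,\omega^n\le T^{-k/2}e^{o(k)},
\end{equation}
and $G=\sum_{k\ge k_0}G_k$ extends meromorphically to $\Omega_T$, with polar set $Z$.
\end{lemma}

\begin{proof}
Let $s<T$, and let $\beta$ equal $1$ on $[0,s]$ and vanish near $[T,\infty)$. Write $\|f\|^2=\int|f|^2p^{-k}\omega^n$. Over the support of $\beta$, the branched covering $Z\to\PP$ has a bounded number of sheets, and $\int_Zi\partial\beta\wedge\bar\partial\beta\wedge\omega^{n-1}<\infty$. Hence $\|\bar\partial Q_k^\beta\|\le Cs^{-k/2}$. By \eqref{push}, and by \eqref{M} with $\chi=\beta t^{-k}$,
$$
\int_\PP f\bar Q_k^\beta W[t^{-k}]=\int_Zf\beta\,W[t^{-k}]\,dm=f(y)+O(k^ns^{-k/2})\|f\| .
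$$
H\"ormander's $\bar\partial$-estimate now gives $\|G_k-Q_k^\beta\|\le Ck^Cs^{-k/2}$. With \eqref{growth} this yields \eqref{R}.

Suppose that $r^2p(z_0)<s$ and that the circle $\{\lambda z_0:|\lambda|=r\}$ misses $Z$. Near $z_0$ the function $G_k-\sum_{\lambda z\in Z,\,|\lambda|<r}\lambda^{-k}$ is holomorphic, and by the $L^2$ bound it is $O(r^{-k})$. Summing the geometric series proves the second assertion.
\end{proof}

\section{Extension of the Segre varieties}

In this section $Z$ is a continuation up to $T<\infty$. We use two classical facts repeatedly.
\begin{itemize}
\item[(B)] A polynomial of degree $M$ that is bounded by $1$ on a fixed interval is bounded by $C^M$ on any fixed compact set.
\item[(T)] Holomorphic functions on a fixed disc that are $O(e^{Ck})$ there, and $O(e^{-ck})$ on a radius, are $O(e^{-c'k})$ near the centre, for any $c'<c$. This follows from the two-constants theorem.
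\end{itemize}

Put $\chi_{j,s}(t)=(s-t)^{n+j}/(n+j)!$. A \emph{test kernel of degree $M$} is a function
$$
\WW(z,s)=\sum_{j=0}^MP_j\,W[\chi_{j,s}](z),\qquad\operatorname{ord}P_j\le j .
$$
By \eqref{M}, for each holomorphic polynomial $f$,
\begin{equation}\label{poly}
\int_{Z\cap\Omega_s}f\,\WW(\cdot,s)\,dm\quad\text{is a polynomial in $s\in(1,T]$ of degree at most $M+n$.}
\end{equation}
Fix a small complex neighbourhood $U_0$ of the shell $\{1\le p\le T+1\}$.

\begin{lemma}\label{approx}
Let $E\subset X_T$ be a compact set such that $\Gamma=\{(z,\partial_zp(z)):z\in E\}$ is polynomially convex in $\CC^{2N}$. Let $U$ be a complex neighbourhood of $E$. Then there are a real neighbourhood $O$ of $E$ and constants $\delta,c,C$ with the following property. For each holomorphic $\Phi$ on $U$ with $|\Phi|\le1$, and each $M\ge1$, there is a test kernel $\WW$ of degree $2M$ such that
$$
|\WW-\Phi|\le Ce^{-cM}\ \text{ on }O\times\{|s-T|\le\delta\},\qquad
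|\WW|\le C^M\ \text{ on }U_0\times\{|s|\le T+1\}.
$$
\end{lemma}

\begin{proof}
Write $W[\chi]=\sum_{i=0}^nv_i\,((-d/dt)^{n-i}\chi)(p)$, and put $v=\sum v_ik^{-i}$. Then $v_0=p^nw_n>0$. The substitution
\begin{equation}\label{borel}
k^{-l}e^{-kp}\longmapsto(s-p)^l/l!
\end{equation}
takes $k^{-j}P(ve^{-kp})$ to $PW[\chi_{j,s}]$ whenever $\operatorname{ord}P\le j$.

For a symbol $g(z,\xi)$ let $\operatorname{Op}(g)=g(z,-k^{-1}\partial_z)$. Write $p(z',\bar z)-p(z,\bar z)=(z'-z)\cdot\Xi$. Then
$$
e^{kp}\operatorname{Op}(g)(ve^{-kp})
=e^{-\partial_{z'}\cdot\partial_\xi/k}\big[g(z,\xi+\Xi)\,v(z',\bar z)\big]_{z'=z,\ \xi=0}
=:\sum_lk^{-l}L_lg .
$$
For any neighbourhood $U'$ of $\Gamma$, Cauchy's inequalities give $|L_lg|\le C^{l+1}l!\sup_{U'}|g|$ near $E$.

The matrix $(p_{a\bar b})$ is invertible and $L_0g=v_0\,g(z,\partial_zp)$. So there is a unique formal symbol $g=\sum g_jk^{-j}$ near $\Gamma$ with $\operatorname{Op}(g)(ve^{-kp})=\Phi e^{-kp}$. Now $ve^{-kp}$ is the kernel of an elliptic analytic Fourier integral operator, and such an operator locally has an inverse of the same kind \cite[\S4]{Sj}. The symbol $g$ is obtained by composing $\Phi e^{-kp}$ with this fixed inverse. Hence $|g_j|\le C^{j+1}j!$ on a fixed neighbourhood of $\Gamma$, uniformly in $\Phi$.

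By the Bernstein--Walsh--Siciak theorem \cite{Si}, there are polynomials $\tilde g_j(z,\xi)$ of degree at most $M$ with $|\tilde g_j-g_j|\le C^{j+1}j!\,e^{-cM}$ on a smaller fixed neighbourhood of $\Gamma$. On any fixed compact set they are bounded by $C^{M+j}j!$. Apply \eqref{borel} to $\sum_{j\le M}k^{-j}\operatorname{Op}(\tilde g_j)(ve^{-kp})$. This gives the test kernel
$$
\WW=\sum_{j\le M}\ \sum_{l\le M+n}L_l\tilde g_j\,\frac{(s-p)^{j+l}}{(j+l)!},
$$
since $L_l\tilde g_j=0$ for $l>M+n$. The sum $\sum_{j+l=i}L_lg_j$ equals $\Phi$ for $i=0$ and vanishes for $i>0$. Both estimates therefore follow from $j!\,l!\le(j+l)!$, once $O$ and $\delta$ are so small that $C|s-p|\le\frac12$ in the first one.
\end{proof}

Call a family of functionals $u$ \emph{regular} at $(q,\xi_0)\in T^*\CC^N$ if, uniformly in the family and for all real $(w,\xi)$ near $(q,\xi_0)$,
$$
u\big(e^{ik\langle\xi,z\rangle-k|z-w|^2}\big)=O(e^{-ck}),\qquad k\to\infty .
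$$
For a bounded family of measures, this says that $(q,\xi_0)$ lies outside the analytic wave front set, uniformly. By \cite[\S\S6--7]{Sj}, an equivalent condition is then obtained with the test functions $e^{k(\Theta+\alpha)}$, cut off near $q$. Here $\Theta$ is any analytic function with $\Theta(q)=0$, $d\Theta(q)=i\xi_0$ and $\re\Theta\le-c|z-q|^2$, and $\alpha$ runs over small complex linear forms in $z-q$ and $\bar z-\bar q$. Analytic amplitudes of small exponential size may also be inserted.

Given $q\in X_T$, choose coordinates $z=e^\sigma\mathbf e(x)$, with $\mathbf e$ holomorphic and $\mathbf e(0)=q$, such that
$$
p=Te^{2\re\sigma+\phi(x)},\qquad\phi(x)=|x|^2+O(|x|^3).
$$
Fix $r_0$ so that $\frac12|x|^2\le\phi\le2|x|^2$ for $|x|\le r_0$.

\begin{lemma}\label{fbi}
\textup{(a)} The measures $1_{\Omega_s}\Psi\,m$, where $s\le T$ and $\Psi$ is a polynomial in $z,\bar z$ bounded by $1$ on $U_0$, form a regular family at $(q,\pm\theta)$.

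\textup{(b)} For each $B\ge2$ there is $c>0$ such that, uniformly for $|x_1|<c$,
$$
\int_{|x|<r_0}R_k(\mathbf e(x))\,e^{-kB|x-x_1|^2}\,dV=O(e^{-ck}).
$$
\end{lemma}

\begin{proof}
Let $E$ be the circle through $q$. Its graph $\Gamma$ is the unit circle in a closed algebraic curve $\lambda\mapsto(\lambda q,\lambda^{-1}\partial_zp(q))$, so it is polynomially convex. Apply Lemma~\ref{approx} with $M=\lfloor\eps k\rfloor$, where $\eps$ is small, and take $O$ invariant under rotations. H\"ormander's estimate provides homogeneous polynomials $f_k$ of degree $k$ which differ from $e^{k\sigma}$, cut off near $x=0$, by $O(e^{-ck}(p/T)^{k/2})$. They are bounded on $\Omega_T$ and exponentially small on $\Omega_T\setminus O$.

For $f=f_k$, the polynomial \eqref{poly} is $O(C^Me^{-ck})$ on $[1,(1+T)/2]$. By (B) it is exponentially small on $[1,T]$ if $\eps$ is small. Hence
\begin{equation}\label{small}
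\Big|\int_{Z\cap\Omega_s}f_k\Phi\,1_O\,dm\Big|\le Ce^{-ck}\sup_U|\Phi|,\qquad T-\delta\le s\le T .
\end{equation}
Integrating by parts in $s$, we may insert the factor $(T/p)^{k/2}$ and restrict to $p>T-\delta'$, for $\delta'$ small. Taking $\Phi=\Psi e^{k(\alpha-\eps'|z-q|^2)}$ with $\eps'$ small, we obtain the criterion above with $\Theta=i\im\sigma-\phi/2-\eps'|z-q|^2$. A fractional part of $k$ can be absorbed into $\Phi$. This proves (a) at $(q,\theta)$, and conjugation gives it at $(q,-\theta)$.

For (b), let $\Phi$ have bidegree $(-N,-N)$. Averaging over rotations, we may assume that the operators in $\WW$ have degree zero. Put
$$
\WW^*(z,s)=(T/s)^N\,\WW\big(\sqrt{T/s}\,z,T\big)=\sum_jP_j\,W[(1-t/s)^{n+j}],
$$
where constants have been absorbed into the $P_j$. This is a polynomial in $1/s$, and by (B) it is $O(C^Mp^{-N})$ for $s\ge p$. It equals $\Phi+O(e^{-cM}p^{-N})$ when $x$ is near $0$ and $p/s$ is near $1$. As before, $L(s)=\int_{Z\cap\Omega_s}f_k\WW^*\,dm$ is a polynomial in $1/s$ on $(1,T]$, and this polynomial is exponentially small for all $s\ge1$.

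Define $c_j$ by $\int_t^\infty ks^{-k-1}(1-t/s)^{n+j}ds=c_jt^{-k}$, and let
$$
\widehat\WW=\int_p^\infty ks^{-k-1}\WW^*\,ds=\sum_jc_jP_jW[t^{-k}].
$$
Since $b_{f_kP_j}(k)=(P_j^tf_k)(y)$, the definition of $G_k$ and \eqref{M} give
$$
\int_\PP f_k\bar G_k\widehat\WW=\sum_jc_j(P_j^tf_k)(y)=\int_1^\infty ks^{-k-1}L(s)\,ds .
$$
Subtract $\int_\PP f_k\bar Q_k\widehat\WW=\int_Zf_k\widehat\WW\,dm$. The contributions of $s\le T$ cancel, and \eqref{small} gives
$$
\int_\PP f_k\bar R_k\widehat\WW=\int_T^\infty ks^{-k-1}\Big(L(s)-\int_Zf_k\WW^*(\cdot,s)\,dm\Big)ds=O(T^{-k}e^{-ck}).
$$
On $X_T$ we have $\widehat\WW=O(C^MT^{-k})$, and $\widehat\WW=T^{-k}(\Phi+O(e^{-ck}))$ near $E$. In view of \eqref{R}, the integral
$$
I(\lambda)=\int_{|x|<r_0}R_k(\mathbf e(x))\,e^{-k((1-\lambda)\phi+\lambda B|x|^2)}\,\Psi(x,\bar x)\,dV
$$
is therefore $O(e^{-ck}\sup|\Psi|)$ at $\lambda=0$. Here $\Psi$ is any holomorphic function on a fixed complex neighbourhood of the ball $|x|\le r_0$.

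Absorbing the change of exponent into $\Psi$, we get the same bound for small complex $\lambda$. By \eqref{R}, $|I|\le e^{o(k)}\sup|\Psi|$ on a complex neighbourhood of $[0,1]$. The two-constants theorem now shows that $I(1)=O(e^{-ck}\sup|\Psi|)$. A small shift $x_1$ can again be absorbed into $\Psi$.
\end{proof}

\begin{proposition}\label{extend}
There are $T'>T$ and a closed hypersurface $Z'\subset\Omega_{T'}$ with $Z'\cap\Omega_T=Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{polar} it suffices to extend $G$ meromorphically across each $q\in X_T$. We first find a tube free of poles.

Let $\rho$ be a defining function of $Z$ and let $V=\log|\rho|$. At regular points, the conormal bundle of $Z$ lies in the wave front set of $m$. So Lemma~\ref{fbi}(a) gives $|\partial_\sigma\rho|\le C|\partial_x\rho|$ on $Z$ near $q$. In other words $|V_{\sigma\bar x_j}|\le C\Delta_xV$ as measures. The identity $\partial_\sigma\Delta_xV=\sum_j\partial_{x_j}V_{\sigma\bar x_j}$ is thus a continuity equation with bounded velocity. For the area measures $e_\sigma=\Delta_xV(\sigma,\cdot)$ of the slices of $Z$ it yields
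\begin{equation}\label{speed}
e_{\sigma'}(|x-x_0|<r)\le e_\sigma(|x-x_0|<r+C|\sigma-\sigma'|),
\end{equation}
provided that the truncated cone joining the two balls lies in $\Omega_T$, near $q$.

Let $D(r)=r^{2-2n}e_{-4r^2}(|x|<r)$. By \eqref{speed} and Lelong's monotonicity formula, $D(r/2)\le(1+Cr)^{2n-2}D(r)$. Hence $D(2^{-j})$ is bounded. By Bishop's compactness theorem, the slices $\sigma=-4r^2$, dilated by $1/r$, converge along a sequence $r\to0$ to a hypersurface of the unit ball, possibly empty. Choose a circle $\gamma$ in the unit ball that lies in a complex line, is centred at $0$, and misses this limit.

Now apply \eqref{speed} again, moving $\sigma$ first to the left and then straight to $-4r^2$. We find $\eps\in(0,1)$ such that, for arbitrarily small $r$, for $d=\eps r$, and for all $x_1$ near $r\gamma$,
\begin{equation}\label{hole}
Z\cap\{|\sigma|<d,\ |x-x_1|<d\}=\emptyset .
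\end{equation}
Fix $B=20/\eps^2$, and then take such an $r$ sufficiently small.

Let $R(\sigma,x)=\sum_{k\ge k_0}R_k(\mathbf e(x))e^{k\sigma}$. By Lemma~\ref{fbi}(b), the function
$$
\sigma\longmapsto\int_{|x|<r_0}R(\sigma-B|x-x_1|^2,x)\,dV
$$
extends holomorphically to the disc $|\sigma|<10r^2$. Where $|x-x_1|\ge d$ we have $B|x-x_1|^2\ge10r^2+\phi/2$. So by \eqref{R} this part of the integral is holomorphic in the same disc. On the remaining part, for almost every $x$,
$$
G-R=\sum_{(\sigma_i,x)\in Z}\frac{e^{k_0(\sigma-\sigma_i)}}{1-e^{\sigma-\sigma_i}} .
$$
The terms are holomorphic for $|\sigma|<d$ by \eqref{hole}, and their number is integrable in $x$ by \eqref{growth}. Using the mean value property in $x$, we conclude that
$$
\int_{|x-x_1|<d}G(\sigma-B|x-x_1|^2,x)\,dV=\frac{\pi^n}{(n-1)!}\int_0^{d^2}G(\sigma-Bt,x_1)\,t^{n-1}dt
$$
extends from a neighbourhood of $\sigma=-4r^2$ to $|\sigma|<10r^2$. Its $n$-th derivative is $(\pi/B)^nG(\sigma,x_1)$ plus derivatives of $G$ at $(\sigma-20r^2,x_1)\in\Omega_T\setminus Z$. Hence $G(\cdot,x_1)$ extends holomorphically to $|\sigma|<10r^2$. By Hartogs' lemma the extension is jointly holomorphic for $x_1$ near $r\gamma$.

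For $\sigma$ near $-4r^2$, the function $G$ is meromorphic near the whole disc bounded by $r\gamma$. By E.~E.~Levi's theorem, meromorphic functions extend from Hartogs figures \cite[Ch.~1]{Siu}. So $G$ extends to a neighbourhood of $q$.
\end{proof}

\section{Persistence of the mean value formula}

We must now show that \eqref{M} remains valid on $Z'$. This is clear by analyticity if $Z'$ is smooth and transversal to $X_T$, but we know neither of these things.

Let $\Pi:Y\to Z'$ be a resolution of singularities, and pull back $m$ and all functions to $Y$. Let $\varrho$ be $p$ or a small real-analytic perturbation of $p$. Let $Y_s$ be the component of $\{\varrho<s\}\subset Y$ containing $y$. For polynomials $\Phi$ in $z,\bar z$ put
$$
F_s(\Phi)=\int_{Y_s}\Phi\,dm,\qquad\mu_s=\partial_sF_s .
$$
The critical values of $\varrho$ on $Y$ are discrete, and $F_s(\Phi)$ is analytic between them.

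Fix a level $s_1$. Let $E$ be the image in $\CC^N$ of the critical points on $\partial Y_{s_1}$, and let $O'\Subset O$ be neighbourhoods of $E$. Move the compact set $\partial Y_{s_1}\setminus\Pi^{-1}(O')$ for the time $s-s_1$ along $\nabla\varrho/|\nabla\varrho|^2$, computed in a real-analytic metric. Let $\mu_s^\far$ be the restriction of $\mu_s$ to the image. Let $F_s^\far$ be the primitive of $\mu_s^\far$ which at $s_1$ is the integral over $Y_{s_1}\setminus\Pi^{-1}(O')$, and write
\begin{equation}\label{split}
F_s=F_s^\far+F_s^\near .
\end{equation}
The flow exists for small complex times. So $F_s^\far(\Phi)$ is holomorphic in $s$ near $s_1$, and it is bounded by the supremum of $|\Phi|$ on any given complex neighbourhood of $\Pi(\bar Y_{s_1})$, up to a constant. For $s\le s_1$ close to $s_1$, the $F_s^\near$ are uniformly bounded measures supported in $O$, and they agree with $F_s$ near $E$.

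\begin{lemma}\label{left}
Let $\varrho=p$, and let $U$ be a complex neighbourhood of $\{1\le p\le T+1\}$. There is $\delta>0$ such that $F_s(\Phi)$ extends from $(T-\delta,T)$ to a holomorphic function $\tilde F_s(\Phi)$ on $|s-T|<\delta$, with $|\tilde F_s(\Phi)|\le C\sup_U|\Phi|$. The functionals $\Psi\tilde F_s$, with $\Psi$ as in Lemma~\ref{fbi}, form a regular family at $(q,\pm\theta)$ for every $q\in X_T$.
\end{lemma}

\begin{proof}
Take $s_1=T$. The form $\Pi^*\partial p$ vanishes at the critical points. So the compact subanalytic set $E$ is a finite union of complex-tangential submanifolds of $X_T$. Compact subsets of such submanifolds are peak-interpolation sets for $A(\Omega_T)$ \cite{Ru}, and hence are null for every annihilating measure. Polynomials in $z$ are dense in $A(\Omega_T)$, so they are dense in $C(E)$. Therefore the graph $\Gamma$ over $E$ is polynomially convex.

Let $\sup_U|\Phi|\le1$, and let $\WW_M$ be the kernels of Lemma~\ref{approx}. By \eqref{poly}, (B) and \eqref{split}, the functions $F_s^\near(\WW_M(\cdot,s))$ extend holomorphically to a fixed disc about $T$, where they are $O(C^M)$. On its left radius they equal $F_s^\near(\Phi)+O(e^{-cM})$. By (T), applied to successive differences, they converge uniformly on a smaller disc. This proves the first assertion. The second follows from Lemma~\ref{fbi}(a) and (T), after decreasing $\delta$.
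\end{proof}

\begin{lemma}\label{right}
For $\varrho=p$ and $s>T$ close to $T$, one has $F_s=\tilde F_s$.
\end{lemma}

\begin{proof}
\emph{Step 1: perturbation.}
Decrease $\delta$ so that $T+\delta<T'$, so that $p$ has no critical value on $Y$ with $0<|s-T|\le\delta$, and so that regularity holds at $(q,\pm\theta)$ whenever $|p(q)-T|\le\delta$. Let $\psi=\re(a\cdot z)$ with $a\in\CC^N$ small. From now on $\varrho=p+\psi$, and $Y_s$, $F_s$, $\mu_s$ refer to this function. Put
$$
\tilde F_s^a(\Phi)=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\partial_s^j\tilde F_s(\psi^j\Phi),\qquad|s-T|<\delta/2 .
$$
By Cauchy's inequalities the series converges, and $\tilde F_s^a$ inherits the bound and the regularity of Lemma~\ref{left}, uniformly in $a$. Near the regular value $T-\delta/4$ it is the Taylor series in $a$ of $F_s(\Phi)$. So $F_s=\tilde F_s^a$ there. It suffices to prove this equality up to $T+\delta/4$ for generic small $a$, and then to let $a\to0$.

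Choose a Whitney stratification of $Z'$ by complex manifolds, for which $\Pi$ is a stratified submersion. A covector that annihilates the image of $d\Pi$ at some point is then conormal to a stratum. We also arrange that, along the strata of dimension $n-1$, each branch of $Z'$ has a Puiseux parametrization $(\tau,x)$ in which $\eta$ is a power of $\tau$ times a nonvanishing form.

For generic $a$, the function $\varrho$ is a stratified Morse function with distinct critical values \cite[Part~I, Ch.~2]{GM}. This means that at a critical point $q$ on a stratum $S$, the Hessian of $\varrho|_S$ is nondegenerate, and $\partial\varrho(q)$ is not a limit of conormals to other strata. Let $s_1=\varrho(q)$, and assume inductively that $F_s=\tilde F_s^a$ for $s\le s_1$. We have to prove this for $s$ slightly larger than $s_1$. We may assume that $q\in\Pi(\bar Y_{s_1})$.

If $\dim S=n$, then the conormals of $\Pi(Y_{s_1})$ near $q$ would contradict the regularity of $F_{s_1}$. So $\dim S<n$. Choose a holomorphic function $\ell$ near $q$ with
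$$
\ell|_S=0,\qquad d\ell(q)=2\partial\varrho(q).
$$

Use \eqref{split} with $O$ the ball of radius $r$ about $q$. On monomials of degree $j$ in $z-q$, $\bar z-\bar q$, the functional $\tilde F_s^\near=\tilde F_s^a-F_s^\far$ is $O(C^j)$ for complex $s$ near $s_1$, and $O(r^j)$ for $s\le s_1$. By (T) it is $O((2r)^j)$ on a disc about $s_1$. Thus $\tilde F_s^\near$ and its derivative $\tilde\mu_s^\near$ act on holomorphic functions on the complex polydisc of radius $3r$ about $q$, and they depend holomorphically on $s$.

\smallskip
\emph{Step 2: no other component joins $Y_s$ at $q$.}
Consider an irreducible germ of $Z'$ at $q$ on which $Y_{s_1}$ accumulates to $q$. We claim that the part $\varrho<s_1$ of its normalization is connected near $q$. By \cite[Part~II, Ch.~2--3]{GM}, this part has the homotopy type of the join of a sphere $S^{\nu-1}$, where $\nu$ is the index of $\varrho|_S$, with the complex link. The link is the Milnor fibre of $\ell$ on a normal slice, and it is nonempty. So the claim holds if $\nu>0$.

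The link is connected if $\dim S\le n-2$. Otherwise $\ell$ would have a nontrivial root on the regular part of the slice. This is impossible, since $\{\ell=0\}$ meets that part transversally.

There remains the case where $\nu=0$, $\dim S=n-1$ and the germ has multiplicity $e\ge2$. We show that it does not occur. We may take $\ell=\tau^e$. Then
$$
\varrho-s_1=\re\ell+Q(x)+O(|x|^3+|x||\ell|+|\ell|^2),
$$
with $Q$ positive definite, and for $j\ge1$ the $j$-th derivatives of the remainder in $\ell,\bar\ell$ are $o(|\ell|^{1-j})$. The set $\varrho<s_1$ consists of $e$ sheets over the $(\ell,x)$-space, and $Y_{s_1}$ contains $e'\ge1$ of them. Choose $g$ in the conductor, equal to a high power of $\tau$ times a suitable unit on this germ and to zero on the other germs. We can arrange that $|g|^2dm=|\ell|^{2\alpha}dV(\ell,x)$, where $\alpha>0$ is not an integer.

Let $\beta$ be a cutoff function equal to $1$ near $q$. By Step~1, all derivatives of $\mu_s(\beta|g|^2)$ stay bounded as $s\uparrow s_1$. We compute the $j$-th derivative, for large $j$, by differentiating along the multiple of $\partial/\partial\re\ell$ that takes $\varrho$ to $1$. On the level $s_1-\eps$ we have $|\ell|\ge c(\eps+|x|^2)$. Rescale $x$ by $\sqrt\eps$ and $\im\ell$ by $\eps$. Dominated convergence gives
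$$
\eps^{j-2\alpha-n}\,\partial_s^j\mu_s(\beta|g|^2)\big|_{s=s_1-\eps}\longrightarrow
e'\int_{\CC^{n-1}}\int_{\mathbb R}\partial_u^j(u^2+v^2)^\alpha\big|_{u=-1-Q(x)}\,dv\,dV(x).
$$
By analytic continuation in $\alpha$, the inner integral equals
$$
\pm\sqrt\pi\,\frac{\Gamma(-\alpha-\frac12)}{\Gamma(-\alpha)}\,(2\alpha+1)(2\alpha)\cdots(2\alpha+2-j)\,|u|^{2\alpha+1-j}.
$$
The constant is nonzero, because at half-integers $\alpha$ the pole cancels the zero. So the derivative is unbounded, a contradiction. This proves the claim.

It follows that $F_s$ is continuous at $s_1$. Moreover, for $s>s_1$ close to $s_1$, the measure $\mu_s^\near=\mu_s-\mu_s^\far$ is supported in $O$. Hence the jump
$$
J_s=\mu_s-\partial_s\tilde F_s^a=\mu_s^\near-\tilde\mu_s^\near
$$
is an analytic functional carried by an arbitrarily small polydisc about $q$, if $s-s_1>0$ is small enough.

\smallskip
\emph{Step 3: the jump vanishes.}
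Fix a polynomial $\Phi$ and a small $r$. Consider the entire function of exponential type
$$
H(\kappa)=J_s\big(\Phi e^{i\kappa\im\ell}\big).
$$
Put $\beta_k(z)=(k/\pi)^N\int_{|w-q|<r'}e^{-k|z-w|^2}dV(w)$, where $r'\ll r$. The measures $F_s^\near$, $s\le s_1$, form a regular family at $(q,\pm d\im\ell)$. So they are $O(e^{-ck})$ on $\beta_k\Phi e^{i\kappa\im\ell}$ whenever $|\re\kappa|=k$ and $|\im\kappa|\le ck$. By (T), the same holds for $\tilde\mu_s^\near$ with $s$ near $s_1$. Also $\beta_k=1+O(e^{-ck})$ on a complex neighbourhood of $q$. Hence, for fixed $s>s_1$ close to $s_1$,
\begin{equation}\label{H}
H(\kappa)=\mu_s^\near\big(\beta_k\Phi e^{i\kappa\im\ell}\big)+O(e^{-ck}).
\end{equation}

At a critical point of $\im\ell$ on the manifold $\partial Y_s$, a covector $(i\,d\ell+2t\,\partial\varrho)/(i+t)$ with $t$ real annihilates the image of $d\Pi$. Over $O$ this covector is close to $2\partial\varrho(q)$, uniformly in $t$. So the point lies over $S$, where $\ell=0$. Thus the phase in \eqref{H} is nonstationary wherever $\im\ell\ne0$.

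Given $\eps>0$, deform $\partial Y_s$ into its complexification along $\pm i\eps'\beta\,\nabla\im\ell$, with the sign of $\re\kappa$ and with $\eps'$ small. Here $\beta$ is a cutoff function which equals $1$ where $|\im\ell|\ge\eps$ and $|z-q|\le2r'$, and which vanishes where $|\im\ell|\le\eps/2$ or $|z-q|\ge3r'$. The gain in the exponent is linear in $\eps'\beta$, whereas the loss from $\beta_k$ is quadratic. Also $\beta_k$ is exponentially small for $|z-q|\ge2r'$. We obtain
$$
|H(\kappa)|\le C\,\mu_s^\near(|\im\ell|\le\eps)\,e^{2\eps|\im\kappa|}+o(1),\qquad|\im\kappa|\le c(\eps)|\re\kappa|,\quad\kappa\to\infty,
$$
with $C$ independent of $\eps$.

In particular $H$ is bounded on the real axis. Its indicator function is therefore a multiple of $|\sin\arg\kappa|$ in each half-plane, and both multiples are at most $2\eps$. As $\eps$ is arbitrary, $H$ is constant. The function $\ell$ does not vanish identically on any germ of $Z'$ at $q$, so $\mu_s^\near(\im\ell=0)=0$ for almost every $s$. For these $s$ the constant is zero, and $J_s(\Phi)=H(0)=0$. By analyticity, $F_s=\tilde F_s^a$ up to the next critical value. This completes the induction.
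\end{proof}

\begin{proposition}\label{entire}
There is a continuation up to $T=\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{mean} and uniqueness, there is a continuation up to a maximal $T>1$. Suppose that $T<\infty$, and take $\varrho=p$ above. Compact sets of real points are polynomially convex in $\CC^{2N}$. So we can choose $U$ such that $p$, the $w_j$ and all their derivatives are uniform limits of polynomials on $U$.

Let $\operatorname{ord}P\le j$. By Lemmas~\ref{left} and~\ref{right}, $\int_{Y_s}PW[\chi_{j,s}]\,dm$ is analytic in $s$ on a fixed interval about $T$. Hence it equals $(b_P(\vartheta)\chi_{j,s})(1)$ for all $s<T''$, where $T''>T$. On $[1,\infty)$, every smooth $\chi$ vanishing near $[T'',\infty)$ is a superposition of the functions $1_{t<s}\chi_{j,s}$ with $s<T''$. So \eqref{M} holds on $\Pi(Y_{T''})$. There are no critical values in $(T,T'']$, so the irreducibility condition also persists. This contradicts the maximality of $T$.
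\end{proof}

\section{Szeg\H o and Bergman kernels without log term}

\begin{theorem}\label{main}
Let $\Omega=\{p<1\}$ be a smoothly bounded strictly pseudoconvex complete circular domain in $\CC^{n+1}$, $n\ge1$, where $p(\lambda z)=|\lambda|^2p(z)$. The following are equivalent:
\begin{enumerate}
\item[(i)] the Szeg\H o kernel of $\Omega$ for the cone measure has no log term;
\item[(ii)] $a_j=0$ for all $j>n$;
\item[(iii)] $p$ is a Hermitian form, that is, $\Omega$ is a linear image of the unit ball.
\end{enumerate}
\end{theorem}

\begin{proof}
If (iii) holds, the kernel on the diagonal is a multiple of $(1-p)^{-n-1}$, which gives (i). By Lemma~\ref{analytic}, (i) implies (ii).

Assume (ii), fix $y\in\partial\Omega$, and let $Z\subset\CC^N$ be given by Proposition~\ref{entire}. Let $\beta$ be a cutoff function equal to $1$ on $[0,2]$, and put $\beta_R(t)=\beta(t/R)$. By Stokes' theorem and \eqref{growth},
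$$
\int_Zi\partial\beta_R\wedge\bar\partial\beta_R\wedge\omega^{n-1}\le CR^C .
$$
So for every large integer $l$ we have $Q_l^{\beta_R}\to Q_l$ and $\bar\partial Q_l^{\beta_R}\to0$ in $L^1$ as $R\to\infty$. Hence $Q_l$ is a homogeneous polynomial of degree $l$.

Choose $i$ with $y_i\ne0$. For a multi-index $\alpha$ with $|\alpha|>l$, let $P$ be the operator with $P^t=z_i^{|\alpha|-l}\partial^\alpha$. It has degree $-l$. Thus $PW[\beta_R]=O(p^{-N-l/2})$ uniformly in $R$, and this bound is integrable on $Z$ by \eqref{growth}. Take $\chi=\beta_R$ in \eqref{M}, let $R\to\infty$, and use \eqref{push}. We get
$$
y_i^{|\alpha|-l}\,\partial^\alpha(h^l)(y)=b_P(0)=\int_ZPw_0\,dm=\int_\PP(Pw_0)\,Q_l=\int_\PP w_0\,P^tQ_l=0 .
$$
So $h^l$ is a polynomial for all large $l$. Then $h=h^{l+1}/h^l$ is a rational function with a polynomial power, and hence is a polynomial. Being homogeneous of degree one, it is linear.

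Since $y$ was arbitrary, $\partial_a\partial_bp=0$ on $\CC^N\setminus\{0\}$. By this equation and its conjugate, the functions $p_{a\bar b}$ are constant. Euler's identity gives $p=\sum p_{a\bar b}z_a\bar z_b$, which is (iii).
\end{proof}

Every K\"ahler form on $\CC P^n$ is a constant multiple of some $\omega$ as above, and rescaling multiplies each $a_j$ by a constant. So the theorem can be restated as follows.

\begin{corollary}
A K\"ahler metric on $\CC P^n$ satisfies $a_j=0$ for all $j>n$ if and only if it is a multiple of the Fubini--Study metric, up to an automorphism.
\end{corollary}

We now return to Question~\ref{Q1}.

\begin{corollary}\label{stein}
Let $X$ be the unit circle bundle of a negatively curved Hermitian line bundle over a compact connected complex manifold of dimension $n\ge1$. Suppose that its Szeg\H o kernel on forms of top degree has no log term. If $X$ is CR equivalent to the boundary of a relatively compact domain in a Stein manifold, then $X$ is CR equivalent to the standard sphere.
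\end{corollary}

\begin{proof}
The normal Stein space bounded by $X$ is determined by the algebra of CR functions on $X$. It is therefore the disc bundle with its zero section blown down. By hypothesis the vertex is a smooth point. The $\mathbb C^*$-action can be linearized there, so the blown-down line bundle is $\CC^{n+1}$ with a linear action of positive weights. The action is free away from the origin, so all the weights equal one. Thus $X$ bounds a complete circular domain, and Theorem~\ref{main} applies.
\end{proof}

For the Bergman kernel we obtain a conditional statement.

\begin{corollary}\label{bergman}
Let $\Omega$ be as in Theorem~\ref{main}, and suppose that its Bergman kernel has no log term. If $a_{n+1}$ does not change sign, then $\Omega$ is a linear image of the ball.
\end{corollary}

\begin{proof}
The first argument of Lemma~\ref{analytic}, applied to $\sum kK_k$, gives $a_j=0$ for $j\ge n+2$. The integral $\int_\PP K_kp^{-k}=\binom{k-1}n$ is a polynomial in $k$, so $\int a_{n+1}\omega^n=0$. Hence $a_{n+1}=0$.
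\end{proof}

\begin{remark}
The last step in the proof of Theorem~\ref{main} amounts to putting $k=0$ in \eqref{formal}. At that value the kernel $h^k$ is the same on all sheets of $Z$. A nonzero $a_{n+1}$ would give the weight a pole at $k=0$. For the contact volume, the kernel would carry a factor that may depend on the sheet. This is why the argument does not cover these two cases.
\end{remark}

By Theorem~\ref{main}, the original Ramadanov conjecture for complete circular domains is reduced to the following problem.

\begin{question}
Suppose that a K\"ahler metric on $\CC P^n$ satisfies $a_j=0$ for all $j\ge n+2$. Must $a_{n+1}$ vanish as well?
\end{question}

\end{document}
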